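# Hypersphere arrangements: the Gauss–Manin connection in closed logarithmic form and the determinant of periods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aomoto and Machida described the Gauss–Manin connection of $m$ hyperspheres in $\mathbb C^n$ by a recursion, which they solved for $m=2$ and for $n=1$. For all $n\ge2$ and $m\ge1$ we give an explicit basis in which the whole connection is a closed-form combination of $d\log$ forms. We also evaluate the determinant of the period matrix, including its gamma factors and constant. This settles their Wronskian conjecture: the predicted exponents are right, but the assertion about the remaining factor fails for $m\ge3$, and we determine that factor. Finally, we answer their question by proving that their forms $\theta_J$ are logarithmic in the sense of K. Saito.

## 1. Setting and previous results

Let $n\ge2$ and $m\ge1$; the case $n=1$ is the classical Jordan–Pochhammer integral. Put $N=\{1,\dots,m\}$ and $\hat N=\{0\}\cup N$. Writing $v^2=(v,v)=\sum v_i^2$, set
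$$f_j=(x-c_j)^2-r_j^2,\qquad \rho_{jk}^2=(c_j-c_k)^2,\qquad \Phi=\prod_{j\in N}f_j^{\lambda_j},$$
$$f_0=1,\qquad \lambda_\infty=\sum_{j\in N}\lambda_j=-\lambda_0,\qquad \varpi=dx_1\wedge\dots\wedge dx_n .$$

The indices $a,b$ range over $\hat N$. Juxtaposition of indices and sets means union, or concatenation when order matters, and $\triangle$ is symmetric difference. We write $\lambda_I$ for a sum over $I$, and $\lambda^I$, $f^I$ for products.

Let $X=\mathbb C^n\setminus\bigcup_j\{f_j=0\}$, and let $H$ be the $n$-th cohomology of the algebraic de Rham complex $(\Phi\,\Omega^\bullet(X),d)$. An $n$-form $\gamma$ also denotes the class of $\Phi\gamma$. Whenever we work in $H$, we assume that $\lambda$ is *nonresonant*: $\lambda_j\notin\mathbb Z$ for all $j\in N$, and $2\lambda_\infty\notin\mathbb Z$. The Gauss–Manin connection $\nabla$ differentiates $\Phi\gamma$ in the parameters $(c_j,r_j^2)$.

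Define a symmetric matrix $G$, indexed by $\hat N$, by
$$G_{00}=0,\qquad G_{0j}=1,\qquad G_{jk}=\rho_{jk}^2-r_j^2-r_k^2 .$$
Let $\Delta_I$ denote its principal minors, with $\Delta_\emptyset=1$. They are the Cayley–Menger determinants of [AM]:
$$\Delta_J=-B(0\star J),\qquad \Delta_{0J}=B(0J)\qquad(J\subset N).$$
Let $\mathcal P$ be the set of complex parameters with $\Delta_I\ne0$ for all $I\neq\{0\}$ of size at most $n+1$.

Put $F_J=\varpi/f^J$, $e_k=d\log f_k$ and $e_K=\bigwedge_{k\in K}e_k$. For $j\in N$, let $\mathcal B_j$ consist of the nonempty $J\subset N$ with $|J|\le n$, together with those of size $n+1$ that contain $j$. It has
$$\mu=\sum_{p=1}^n\binom mp+\binom{m-1}n$$
elements. The basis used in [AM] is $(F_J)_{J\in\mathcal B_j}$.

**Previous results.** Statements from [AM] are quoted from the arXiv version.

- Aomoto and Machida [AM, Theorems 2 and 4] express the derivative of the single class $\varpi$ through 1-forms $\theta_J$. Their Theorem 5 gives the full connection recursively, and they make it explicit for $m=2$ and for $n=1$. They compute the Wronskian for $m=2$, conjecture its shape for $m\le n+1$, and ask whether the $\theta_J$ are logarithmic. Later work treats volumes [AM2], critical points of circle arrangements [AI1], and degenerations [AI2].
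- Aomoto [A1] computed invariant connections for a quadratic form together with hyperplanes in general position; see also [A2]. His Gaussian case is the model for §5. When our arrangement is lifted to a quadric, the hyperplane $f_0=0$ is tangent to it, so general position fails.
- Closed $d\log$ systems are known for one-loop Feynman integrals [ABDG, CMY], where the exponents are integers and the dimension is a complex parameter. Those systems are triangular. Their letters and dimension-shifted bases motivated ours.
- Explicit period determinants are known for hyperplane arrangements [V, DT]. General structural results on such determinants are in [LS].

To my knowledge, none of Theorems A, B and C below was known for general $n$ and $m$.

## 2. Results

### The connection

Let
$$\mathcal I=\{I\subset\hat N:\ |I|\le n,\ \ |I|\equiv n \bmod 2,\ \ I\not\subset\{0\}\}.$$
The map $I\mapsto I\setminus\{0\}$ is a bijection from $\mathcal I$ onto the nonempty subsets of $N$ of size at most $n$. For any $I\subset\hat N$ of size $n-2k$ with $k\ge0$, put
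$$\psi_I=\Phi^{-1}\,\partial_s^{\,k}\left.\frac{\prod_{j\in N}(f_j+s)^{\lambda_j}}{\prod_{j\in I\cap N}(f_j+s)}\right|_{s=0}\varpi,\qquad \delta_I=\sqrt{(-1)^k(-2)^n\Delta_I},\qquad \phi_I=\delta_I\psi_I .$$
We work on the finite unramified cover $\tilde{\mathcal P}$ of $\mathcal P$ on which the $\delta_I$ are defined. For odd $n$ we have $\phi_{\{0\}}=0$. For even $n$ we choose the constants $\delta_{0j}$ equal to $\delta_\emptyset$, so that $\phi_\emptyset=\sum_j\lambda_j\phi_{0j}$.

For a sequence $L=(a_0,\dots,a_q)$ put
$$\eta_L=\bigwedge_{i=1}^q d\log(f_{a_i}/f_{a_0}).$$
This is alternating in $L$. For a sequence $K$ of length $n+2$, let $[K]$ be the determinant of the coefficients of $(f_a)_{a\in K}$ with respect to $(1,x^2,x_1,\dots,x_n)$.

When $\Delta_I\ne0$, define the symmetric matrix
$$M^I=\begin{pmatrix}-G_{II}^{-1}&G_{II}^{-1}G_{II^c}\\ G_{I^cI}G_{II}^{-1}&G_{I^cI^c}-G_{I^cI}G_{II}^{-1}G_{II^c}\end{pmatrix}.$$
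Each entry is, up to sign, one minor of $G$ divided by $\Delta_I$. Put $\epsilon_a=-1$ for $a\in I$ and $\epsilon_a=1$ otherwise. By convention, $d\log$ of an identically zero function is $0$.

For $I\in\mathcal I$ and $a\neq b$ with $|I\triangle ab|\le n$, put
$$\omega^I_{ab}=\omega^I_{ba}=\frac12\,d\log\frac{\delta_IM^I_{ab}+\delta_{I\triangle ab}}{\delta_IM^I_{ab}-\delta_{I\triangle ab}} .$$
The exception is $I=\{0,j\}$ with $j\in\{a,b\}$, where we put instead
$$\omega^{0j}_{0j}=\tfrac12d\log r_j^2,\qquad \omega^{0j}_{jk}=-\tfrac12d\log\rho_{jk}^2 .$$

For ordered $I$ of size $n$ and $a\notin I$, let $o$ be the least index outside $I$, and put
$$\vartheta^I_a=\frac12\,d\log\frac{\delta_IM^I_{ao}+[aoI]}{\delta_IM^I_{ao}-[aoI]} .$$
This is alternating in $I$. Finally, for $L=(a_0,\dots,a_n)$ with distinct entries, define the alternating expression
$$\Xi_L=\tfrac12\,d\log\Delta_L\;\eta_L+\sum_{i=0}^n(-1)^i\,\vartheta^{L\setminus a_i}_{a_i}\,\phi_{L\setminus a_i}.$$

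**Theorem A.** *Let $\lambda$ be nonresonant and fix $j\in N$.*

*(i) At every point of $\tilde{\mathcal P}$, the classes $\phi_I$ $(I\in\mathcal I)$ and $e_K$ $(K\subset N\setminus j,\ |K|=n)$ form a basis of $H$.*

*(ii) For $I\in\mathcal I$,*
$$\begin{aligned}\nabla\phi_I={}&\frac12\sum_a\epsilon_a\lambda_a\,d\log\frac{\Delta_{I\triangle a}}{\Delta_I}\ \phi_I+\sum_{\substack{a<b\\|I\triangle ab|\le n}}\lambda^{\{a,b\}\setminus I}\,\omega^I_{ab}\,\phi_{I\triangle ab}\\&+\mathbf 1_{|I|=n}\sum_{a\notin I}\lambda_a\,\vartheta^I_a\,\eta_{aI}.\end{aligned}\tag{1}$$

*(iii) For $L=(a_0,\dots,a_n)$ with distinct entries,*
$$\nabla\eta_L=\lambda_L\,\Xi_L+\sum_{b\notin L}\lambda_b\sum_{i=0}^n\Xi_{a_0\dots a_{i-1}\,b\,a_{i+1}\dots a_n}.\tag{2}$$

These equations form a closed system. Indeed $e_K=\eta_{0K}$, and the substitution $e_j=-\sum_{k\ne j}\lambda_ke_k/\lambda_j$ expresses each class $\eta_L$ in the basis.

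Thus the connection matrix is a combination of $d\log$'s of nowhere vanishing functions, with coefficients depending only on $\lambda$. If $\lambda$ is replaced by $\varepsilon\lambda$ and $\phi_I$ is rescaled by $\varepsilon^{(|I|-n)/2}$, the matrix is simply multiplied by $\varepsilon$. Unlike [AM], we do not require any $n+1$ centres to be affinely independent.

### The determinant

Put
$$\alpha=\sum_{q=0}^{n-1}\binom{m-1}q,\qquad \beta=\binom{m-2}{n-1},$$
with $\beta=0$ if $m\le n$. Define
$$\mathsf G(\lambda)=2^{-\lambda_\infty}\,\frac{\prod_{k\in N}\Gamma(1+\lambda_k)^{\alpha+\beta}}{\Gamma(1+\lambda_\infty)^\beta}\,\frac{\Gamma(n/2)}{\Gamma(\lambda_\infty+n/2)}\prod_{q=1}^{n-1}\left(\frac{\Gamma(n-q)}{\Gamma(\lambda_\infty+n-q)}\right)^{\binom{m-1}q},$$
$$\mathsf R(\lambda)=\prod_{\substack{I\subset\hat N,\ I\ne\{0\}\\|I|\le n+1}}|\Delta_I|^{\lambda_I},\qquad v_J=2^{-n/2}A_{n-|J|}\,|\Delta_J|^{\frac{n-|J|-1}2}\,|\Delta_{0J}|^{\frac{|J|-n}2}.$$
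Here $A_d$ is the volume of the unit $d$-sphere, $A_0=2$, and we set $A_{-1}=1$.

Hypothesis $(\mathcal H2)$ of [AM] says that the parameters are real and that $G_{JJ}$ is negative definite for every $J\subset N$ with $|J|\le n+1$. On $\mathbb R^n$ write $|\Phi|=\prod|f_k|^{\lambda_k}$.

**Theorem B.** *Assume $(\mathcal H2)$ and $\operatorname{Re}\lambda_k>0$ for all $k\in N$. There are exactly $\mu$ bounded chambers $\mathfrak c$, and*
$$\det\left(\int_{\mathfrak c}|\Phi|\,F_J\right)_{\mathfrak c,\ J\in\mathcal B_j}=\pm\frac{\lambda_\infty^{\beta}}{(\lambda_1\cdots\lambda_m)^{\alpha+\beta}}\ \mathsf G(\lambda)\,\mathsf R(\lambda)\prod_{J\in\mathcal B_j}v_J .\tag{3}$$

The trace of the connection matrix $\Theta$ in the basis $(F_J)$ is the logarithmic differential of (3). This is an identity of rational forms on a Zariski dense set, so it also holds for complex parameters.

**Corollary.** *For $m\le n+1$ we have $\operatorname{Tr}\Theta=d\log\mathbf W$, where*
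$$\mathbf W=C\prod_{\emptyset\ne J\subset N}B(0\star J)^{\lambda_J+\frac{n-|J|-1}2},\qquad C=\prod_{\emptyset\ne J\subset N}B(0J)^{\lambda_J-\lambda_\infty-\frac{n-|J|}2}.$$

The conjecture in [AM, §7] is this formula with an unknown factor $C$ independent of $\lambda$. That independence fails for $m\ge3$, since $d\log C$ has residue $-(\lambda_3+\dots+\lambda_m)-\frac{n-2}2$ along $\rho_{12}^2=0$. For $m=2$ we recover [AM, (76)].

As a check on the constant, take two unit circles with centres at distance $2\cos t$, and $\lambda=(1,1)$. Both (3) and direct integration give $\pm16\pi^2\cos^3t\,\sin^3t$.

### The forms $\theta_J$

The Cayley–Menger matrix $B$ is symmetric, is indexed by $0,\star,1,\dots,m$, and has zero diagonal. Its other entries are $B_{0\star}=B_{0j}=1$, $B_{\star j}=r_j^2$ and $B_{jk}=\rho_{jk}^2$. We write $B\binom{\text{rows}}{\text{columns}}$ for its minors. The forms of [AM] are $\theta_j=-\frac12d\log r_j^2$ and, for $|J|=p\ge2$,
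$$\theta_J=(-1)^p\sum\frac{d\rho^2_{K_2}}{B(0K_2)}\prod_{s=3}^p\frac{B\binom{0\ \star\ K_{s-1}}{0\ k_s\ K_{s-1}}}{B(0K_s)} .\tag{4}$$
The sum is over chains $K_2\subset\dots\subset K_p=J$ with $|K_s|=s$ and $K_s=K_{s-1}\cup\{k_s\}$.

**Theorem C.** *Let $|J|\ge2$, and regard $r_j^2,\rho_{jk}^2$ $(j,k\in J)$ as independent variables. The polynomial $h=\prod_{K\subset J,\,|K|\ge2}B(0K)$ is reduced, and $h\theta_J$ and $h\,d\theta_J$ are polynomial forms. That is, $\theta_J$ is logarithmic in the sense of [S].*

## 3. Preliminaries

Let $V$ be the space of functions with basis $(1,x^2,x_1,\dots,x_n)$. Give it the bilinear form with matrix
$$Q=\begin{pmatrix}0&1\\1&0\end{pmatrix}\oplus\left(-\tfrac12\right)1_n .$$
Then $\langle f_a,f_b\rangle=G_{ab}$, and hence
$$[K]^2=-(-2)^n\Delta_K\qquad(|K|=n+2).\tag{5}$$
The vector $q_x=(\,\cdot-x)^2\in V$ is isotropic, and $\langle f,q_x\rangle=f(x)$ for $f\in V$. Write $V_I$ for the span of the $f_a$ with $a\in I$.

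We use the following standard consequence of the comparison theorem and affine vanishing [D, EV].

**Vanishing.** Let a smooth affine variety of dimension $d$ be the complement of a normal crossing divisor in a smooth projective variety. Suppose that a rank one regular singular connection has nontrivial monodromy around every component of the divisor. Then its algebraic de Rham cohomology vanishes outside degree $d$.

**Lemma 1.** *The spaces $H$ form a flat vector bundle of rank $\mu$ over $\mathcal P$.*

*Proof.* The map $x\mapsto q_x$ identifies $X$ with the quadric of isotropic lines in $V$, minus the sections $f_a^\perp$ $(a\in\hat N)$.

If $\Delta_I\ne0$, then $V_I\cap V_I^\perp=0$. So the sections indexed by $I$ meet transversally, and they do not meet at all if $|I|=n+1$. The section $f_0^\perp$ is a cone, and its vertex $f_0$ lies on no other section. Blowing up the vertex gives a normal crossing compactification, simultaneously over $\mathcal P$. Hence the family is topologically locally trivial.

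The boundary exponents are the $\lambda_a$ and $2\lambda_0$, so $\dim H=(-1)^n\chi(X)$. An intersection of $p$ of the hyperspheres is homotopy equivalent to $S^{n-p}$ for $1\le p\le n$, and is empty for $p>n$. Therefore
$$\chi(X)=1+\sum_{p=1}^n(-1)^p\binom mp\bigl(1+(-1)^{n-p}\bigr)=(-1)^n\mu.\qquad\square$$

For $M=M^I$, the determinant identities of Schur and Jacobi give
$$M_{aa}=\epsilon_a\frac{\Delta_{I\triangle a}}{\Delta_I},\qquad M_{aa}M_{bb}-M_{ab}^2=\epsilon_a\epsilon_b\frac{\Delta_{I\triangle ab}}{\Delta_I}\quad(a\ne b).\tag{6}$$
Put
$$\Omega^I_{ab}=dM_{ab}-\tfrac12M_{ab}\,(d\log M_{aa}+d\log M_{bb}).$$
For commuting quantities $t_a$ we then have
$$\frac12\sum_{a,b}dM_{ab}\,t_at_b=\frac12\sum_ad\log M_{aa}\sum_bM_{ab}\,t_bt_a+\sum_{a<b}\Omega^I_{ab}\,t_at_b .\tag{7}$$

**Lemma 2.** *The forms $\omega^I_{ab}$ and $\vartheta^I_a$ are holomorphic on $\tilde{\mathcal P}$. For $I\in\mathcal I$ and $a\ne b$,*
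$$\delta_I\,\Omega^I_{ab}=\begin{cases}\delta_{I\triangle ab}\,\omega^I_{ab}&\text{if }|I\triangle ab|\le n,\\ [abI]\,(\vartheta^I_a-\vartheta^I_b)&\text{if }|I\triangle ab|=n+2.\end{cases}$$

*Proof.* Suppose that $M_{aa}M_{bb}\ne0$ and $R^2=M_{ab}^2-M_{aa}M_{bb}$. The functions $w_\pm=M_{ab}\pm R$ have sum $2M_{ab}$ and product $M_{aa}M_{bb}$. So they do not vanish, and
$$\Omega^I_{ab}=\tfrac14(w_+-w_-)\,d\log(w_+/w_-)=\tfrac R2\,d\log(w_+/w_-).\tag{8}$$

In the first case, (6) allows us to take $R=\delta_{I\triangle ab}/\delta_I$. The only diagonal entry that vanishes is $M_{jj}$ for $I=\{0,j\}$. For this $I$ we have
$$M_{00}=-2r_j^2,\qquad M_{0j}=-1,\qquad M_{jk}=1,\qquad M_{kk}=-2\rho_{jk}^2,$$
which gives the exceptional values of $\omega$.

In the second case $V_I^\perp$ is a nondegenerate plane. Choose an isotropic basis $u^\pm$ of it with $\langle u^+,u^-\rangle=1$. As in (5), we have $\det(u^-,u^+,(f_i)_{i\in I})^2=\delta_I^2$. Label the basis so that this determinant is $\delta_I$. With $p_a^\pm=\langle f_a,u^\pm\rangle$,
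$$M_{ab}=p_a^+p_b^-+p_a^-p_b^+,\qquad [abI]/\delta_I=p_a^+p_b^--p_a^-p_b^+ .$$
So we may take $R=[abI]/\delta_I$, and then $w_+/w_-=(p_a^+/p_a^-)/(p_b^+/p_b^-)$. Comparing with the pairs $(a,o)$ and $(b,o)$ gives $\frac12d\log(w_+/w_-)=\vartheta^I_a-\vartheta^I_b$. $\square$

**Lemma 3.** *Let $K=(a_0,\dots,a_{n+1})$ with $[K]\ne0$, and let $f$ be the column $(f_a)_{a\in K}$. For every column $w$,*
$$\det(f,w,\partial_{x_1}f,\dots,\partial_{x_n}f)=-[K]\sum_{a,b\in K}M^K_{ab}\,w_af_b .\tag{9}$$
*In particular $\sum_{a,b\in K}M^K_{ab}f_af_b=0$, and*
$$(-1)^i\,\eta_{K\setminus a_i}=[K]\sum_{b\in K}M^K_{a_ib}\,f_{a_i}f_b\,\frac{\varpi}{f^K}.\tag{10}$$

*Proof.* Write $f=Ay$ and $w=A\xi$, where $y=(1,x^2,x_1,\dots,x_n)^T$. Then $\det A=[K]$ and $G_{KK}=AQA^T$. So (9) says that
$$\det(y,\xi,\partial_{x_1}y,\dots,\partial_{x_n}y)=y^TQ^{-1}\xi .$$
Both sides are linear in $\xi$, vanish at $y$ and at each $\partial_{x_i}y$, and equal $1$ at $(0,1,0,\dots,0)^T$. This proves (9). For the consequences, take $w$ to be $f$ or a unit vector. $\square$

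## 4. Two rules of calculation

We construct an $H$-valued functional that obeys the two basic rules of Gaussian expectation: integration by parts, and Price's formula [P] for variation of the covariance. The operator $D$ below is the dimension shift used for Feynman integrals [T].

Let $\mathcal P^\circ\subset\mathcal P$ be the dense open set on which also $\Delta_K\ne0$ for all $|K|=n+2$. Fix a point of $\mathcal P^\circ$, and put
$$U=\{(x,s)\in\mathbb C^{n+1}: f_j(x)+s\ne0\text{ for all }j\in N\},\qquad \hat\Phi=\prod_{j\in N}(f_j+s)^{\lambda_j}.$$
In the coordinates $(x^2+s,x)$, the set $U$ is the complement of $m+1$ hyperplanes in general position in $\mathbb P^{n+1}$, with exponents $\lambda_a$. Its twisted cohomology therefore vanishes in degree $n$.

It follows that $d\zeta\mapsto[\zeta|_{s=0}]\in H$ is well defined on the exact forms in $\hat\Phi\,\Omega^{n+1}(U)$. Extend this map linearly, in any way, to all of $\hat\Phi\,\Omega^{n+1}(U)$. Write $\sigma(u)$ for its value on $u\,ds\wedge\varpi$. The extension will never be differentiated in the parameters. By construction,
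$$\sigma(\partial_su)=[u|_{s=0}\,\varpi],\qquad \sigma(\operatorname{div}(u\xi))=0\tag{11}$$
for every polynomial vector field $\xi$ tangent to $s=0$.

Let $z_0,\dots,z_m$ be variables, and put $\partial_a=\partial/\partial z_a$, $D=\sum_{j\in N}\partial_j$ and $z^\lambda=\prod_{a\in\hat N}z_a^{\lambda_a}$. Note that $z^\lambda$ has degree $0$. For $g\in z^\lambda\,\mathbb C[z_0^{\pm1},\dots,z_m^{\pm1}]$ write $\hat g=g(1,f_1+s,\dots,f_m+s)$. If $g$ is homogeneous of degree $2k-n$ with $k\ge-1$, define
$$\mathcal E[g]=\sigma\bigl(\widehat{D^{k+1}g}\bigr).$$
For $k\ge0$ this is the class of $\partial_s^k\hat g|_{s=0}\,\varpi$. In particular $\psi_I=\mathcal E[z^\lambda/z^I]$. We use this formula to define $\psi_I$ for $|I|=n+2$ as well.

**Lemma 4.** *Let $g$ be homogeneous, with coefficients independent of the parameters. Then*
$$\mathcal E[z_ag]=\sum_bG_{ab}\,\mathcal E[\partial_bg]\qquad(\deg g=2k+1-n,\ k\ge-1),\tag{12}$$
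$$\nabla\mathcal E[g]=\frac12\sum_{a,b}dG_{ab}\,\mathcal E[\partial_a\partial_bg]\qquad(\deg g=2k-n,\ k\ge0).\tag{13}$$

*Proof.* For $a=0$, both sides of (12) equal $\sigma(\widehat{D^{k+2}g})$.

For $a=j\in N$, take $\xi=(x-c_j,\partial_x)+2s\,\partial_s$. It has divergence $n+2$, and
$$\xi(f_l+s)=(f_j+s)+(f_l+s)-G_{jl}\qquad(l\in N).$$
Put $u=D^{k+1}g$, which has degree $k-n$. By Euler's identity and $\hat z_0=1=G_{j0}$, the function $\operatorname{div}(\hat u\xi)$ is obtained by substitution from
$$(k+2)u+z_jDu-\sum_bG_{jb}\partial_bu=D^{k+2}(z_jg)-\sum_bG_{jb}D^{k+1}\partial_bg .$$
Now (11) gives (12).

For (13), put $u_j=\partial_jD^kg$. The differential of $f_j$ in the parameters is $-2(x-c_j,dc_j)-dr_j^2$. So the first rule in (11) gives
$$\nabla\mathcal E[g]=\sum_{j,l\in N}\sigma\Bigl(\bigl(-2(x-c_j,dc_j)-dr_j^2\bigr)\,\widehat{\partial_lu_j}\Bigr).$$
The second rule, applied to translations in $x$, gives $\sum_l\sigma\bigl((x-c_l)\widehat{\partial_lu_j}\bigr)=0$. We may therefore replace $x$ by $c_l$, and obtain
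$$\nabla\mathcal E[g]=\sum_{j,l\in N}\bigl(2(c_j-c_l,dc_j)-dr_j^2\bigr)\,\mathcal E[\partial_j\partial_lg].$$
The symmetrization of the coefficient in $j,l$ is $\frac12dG_{jl}$, and $dG_{0b}=0$. $\square$

Fix $I$ with $\Delta_I\ne0$, and define operators
$$(T_a,T_a^*)=\begin{cases}(z_a,\,-\partial_a)&a\in I,\\(\partial_a,\ z_a)&a\notin I.\end{cases}$$
The $T_a$ commute with one another. Solve the equations (12) with $a\in I$ for the $\mathcal E[\partial_ag]$ with $a\in I$, and substitute into the remaining equations. This gives
$$\mathcal E[T_a^*g]=\sum_bM^I_{ab}\,\mathcal E[T_bg]\tag{14}$$
for every $a$ and every $g$ as in (12).

## 5. Proof of the connection formulas

By Lemmas 1 and 2, both sides of (1) and (2) are holomorphic on $\tilde{\mathcal P}$. It suffices to prove them over $\mathcal P^\circ$. Since $\sum_b\lambda_b=0$, we have the formal identity
$$d(\Phi\eta_L)=-\Phi\sum_{b\notin L}\lambda_b\,\eta_{bL}.\tag{15}$$
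It remains valid on $U$, with $f_j+s$ in place of $f_j$ for $j\in N$. It also remains valid when all differentials include the parameter directions.

**Proof of (1).** Let $M=M^I$ and $g=z^\lambda/z^I$. Put $Y_a=\sum_bG_{ab}\partial_b$ for $a\in I$, and $Y_a=\partial_a$ otherwise. Differentiating the blocks of $M$ gives
$$\sum_{a,b}dG_{ab}\,\partial_a\partial_b=\sum_{a,b}dM_{ab}\,Y_aY_b .$$
For $a,b\in I$, two applications of (12) give
$$\mathcal E[Y_aY_bg]=\mathcal E[z_aY_bg]=\mathcal E[z_az_bg]-G_{ab}\,\mathcal E[g].$$
For all other pairs, $\mathcal E[Y_aY_bg]=\mathcal E[T_aT_bg]$. Also $\sum_{a,b\in I}G_{ab}\,dM_{ab}=d\log\Delta_I$, so the correction terms cancel the derivative of $\delta_I$. Hence (13) becomes
$$\nabla\phi_I=\frac{\delta_I}2\sum_{a,b}dM_{ab}\,\mathcal E[T_aT_bg].$$

By (14),
$$\sum_bM_{ab}\,\mathcal E[T_bT_ag]=\mathcal E[T_a^*T_ag]=\epsilon_a\lambda_a\psi_I .$$
For $a\ne b$ we have $\mathcal E[T_aT_bg]=\lambda^{\{a,b\}\setminus I}\psi_{I\triangle ab}$. So (7) gives
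$$\nabla\phi_I=\frac12\sum_a\epsilon_a\lambda_a\,d\log M_{aa}\ \phi_I+\sum_{a<b}\lambda^{\{a,b\}\setminus I}\,\delta_I\Omega^I_{ab}\,\psi_{I\triangle ab}.$$
By (6) and Lemma 2, this yields the first line of (1). When $|I|=n$ there remain the terms
$$\sum_{\substack{a<b\\a,b\notin I}}\lambda_a\lambda_b\,(\vartheta^I_a-\vartheta^I_b)\,[abI]\,\psi_{abI}=\sum_{a\notin I}\lambda_a\vartheta_a^I\sum_{b\notin aI}\lambda_b\,[abI]\,\psi_{abI}.$$
On $U$ the form $\eta_{abI}$ equals $[abI]\,ds\wedge\varpi/\hat z^{abI}$. By (15) and the definition of $\sigma$, the inner sum is therefore the class $\eta_{aI}$. This proves (1). $\square$

**Proof of (2).** Take a vector field in the parameters, and denote its action by a dot. Let $K=(a_0,\dots,a_{n+1})$. Form $\eta_K$ with total differentials, contract it with the vector field, and restrict to $X$. The result is
$$\det(f,\dot f,\partial_{x_1}f,\dots,\partial_{x_n}f)\,\varpi/f^K .$$
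By (9) and the derivative of $\sum M^K_{ab}f_af_b=0$, this is the value on the vector field of
$$Z_K=\frac{[K]}2\sum_{a,b\in K}dM^K_{ab}\,f_af_b\,\frac\varpi{f^K}.$$
Cartan's formula and (15) now give
$$\nabla\eta_L=-\sum_{b\notin L}\lambda_bZ_{bL}.\tag{16}$$

Expand $Z_K$ by (7). By (6), (10) and the identity $\sum_i(-1)^i\eta_{K\setminus a_i}=0$, the first sum in (7) contributes
$$\tfrac12\sum_i(-1)^i\,d\log\Delta_{K\setminus a_i}\ \eta_{K\setminus a_i}.$$

For the second sum, let $a=a_i$ and $b=a_l$ with $i<l$, and put $I=K\setminus ab$. The $\{a,b\}$ block of $M^K$ is minus the inverse of the same block of $M^I$. Hence $\Omega^K_{ab}=\Omega^I_{ab}\Delta_I/\Delta_K$. Since $[K]=(-1)^{i+l-1}[abI]$, Lemma 2 and (5) give
$$[K]\,\Omega^K_{ab}\,\frac{\varpi}{f^I}=(-1)^{i+l}(\vartheta^I_a-\vartheta^I_b)\,\phi_I .$$
Adding the contributions, we get $Z_K=\sum_i(-1)^i\,\Xi_{K\setminus a_i}$. Substituting in (16) and using $\sum_{b\notin L}\lambda_b=-\lambda_L$ gives (2). $\square$

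Part (i) of Theorem A is proved in §7.

## 6. Proof of Theorem B

### 6.1. Real geometry

Assume $(\mathcal H2)$. The real form of $V$ has signature $(1,n+1)$. Let $J\subset N$ have size $p$ with $1\le p\le n+1$. Then $V_J$ is negative definite, and the isotropic vector $f_0$ has a nonzero component in $V_J$. Its component in $V_J^\perp$ therefore has positive square, and that square is $\Delta_{0J}/\Delta_J$. So $\Delta_{0J}\ne0$, and the parameters lie in $\mathcal P$.

For $p\le n$ the space $V_J^\perp$ is indefinite. Hence the real intersection $S_J$ of the hyperspheres indexed by $J$ is a nonempty $(n-p)$-sphere.

For $x\in S_J$, the vectors $x-c_k$ $(k\in J)$ have Gram matrix $-G_{JJ}/2$. The edges at one vertex of the simplex of centres have Gram determinant $2^{1-p}|\Delta_{0J}|$. So $S_J$ has squared radius $\Delta_J/(2\Delta_{0J})$, and the gradients of the $f_k$ have Gram determinant $2^p|\Delta_J|$. It follows that the measure $\prod_{k\in J}\delta(f_k)\,|\varpi|$ on $S_J$ has total mass $v_J$.

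If $|K|=n$, then $S_K$ consists of two points $x_K^\pm$, which are mirror images in the hyperplane through the centres. For $j\notin K$, the component of $f_j$ in $V_K^\perp$ has square
$$\frac{2f_j(x_K^+)\,f_j(x_K^-)}{(x_K^+-x_K^-)^2}=\frac{\Delta_{jK}}{\Delta_K}<0 .\tag{17}$$
So exactly one of the two points lies inside the $j$-th sphere.

The spheres cross normally. Therefore, for $\gamma\in\Omega^n(X)$ and a bounded chamber $\mathfrak c$, the integral $\int_{\mathfrak c}|\Phi|\gamma$ continues holomorphically from $\operatorname{Re}\lambda_k\gg0$ to all nonresonant $\lambda$. By Stokes' theorem and continuation, it defines a linear functional on $H$.

Fix $j\in N$, and consider two lists of $\mu$ forms:
$$\mathcal F_j=(F_J)_{J\in\mathcal B_j},\qquad \mathcal L_j=(F_J)_{1\le|J|\le n}\ \cup\ (e_K)_{K\subset N\setminus j,\ |K|=n}.$$
Lemma 5 shows that their period matrices over the bounded chambers are square. Call the determinants $\mathsf W_j(\lambda)$ and $\mathsf D_j(\lambda)$, respectively. Put
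$$\mathsf P(\lambda)=\lambda_j^\alpha\prod_{k\ne j}\lambda_k^{\alpha+\beta}\cdot\mathsf D_j(\lambda).$$
This is the period determinant of the forms $\lambda^JF_J$ and $\lambda^Ke_K$.

Up to sign, $\mathsf P$ is independent of $j$. Indeed, in the classes $e_K$ we may compute modulo $\sum_k\lambda_ke_k$. Modulo this sum, the lists $(\lambda_ke_k)_{k\ne j}$ for different $j$ are related by unimodular matrices.

### 6.2. The limit $\lambda\to0$

**Lemma 5.** *There are $\mu$ bounded chambers, and*
$$\mathsf P(\lambda)\longrightarrow\pm\prod_{1\le|J|\le n}v_J$$
*as all $\lambda_k\to0^+$.*

*Proof.* We use Heaviside functions, in the manner of [VG]. Let $\Lambda$ be the lattice of integer-valued functions on the bounded chambers, extended by zero. For $J\in\mathcal B_j$, let $\chi_J\in\Lambda$ be the indicator function of $\{f_k<0\text{ for all }k\in J\}$.

For $\chi\in\Lambda$ and $1\le |J|\le n$, let $\operatorname{jump}_J\chi$ be the iterated jump of $\chi$ across the spheres in $J$. At a general point of $S_J$, it is the alternating sum of the values of $\chi$ on the adjacent orthants. The function $\operatorname{jump}_J\chi_{J'}$ vanishes unless $J\subset J'$, and it is the constant $(-1)^{|J|}$ if $J=J'$.

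Define integer-valued functionals on $\Lambda$, indexed by $\mathcal B_j$, as follows.

- For $|J|\le n$, evaluate $\operatorname{jump}_J\chi$ at one general point of $S_J$.
- For $J=jK$ with $|K|=n$, take $\operatorname{jump}_K\chi(x_K^+)-\operatorname{jump}_K\chi(x_K^-)$.

By the preceding remarks and (17), their matrix on the $\chi_J$ is triangular with diagonal entries $\pm1$. So the $\chi_J$ form a basis of a direct summand of $\Lambda$ of rank $\mu$.

On the other hand, $m$ transversal spheres cut $S^n$ into at most $2\sum_{i\le n}\binom{m-1}i=\mu+1$ regions. This follows from the usual recursion $R(m,n)\le R(m-1,n)+R(m-1,n-1)$ for the maximal number of regions, with $R(1,n)=R(m,0)=2$. Hence the $\chi_J$ are a basis of $\Lambda$, and we may compute $\pm\mathsf P$ by integrating against them.

As $\lambda\to0^+$, the measure $\lambda|t|^\lambda t^{-1}\mathbf 1_{\pm t>0}\,dt$ tends to $\pm\delta(t)$. Use a partition of unity, with the vanishing $f_k$ among the local coordinates. This shows that $\int\chi|\Phi|\lambda^JF_J$ tends to the integral of $\operatorname{jump}_J\chi$ against the measure of mass $v_J$ described above.

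In the same way, $\int\chi|\Phi|\lambda^Ke_K$ tends to the functional indexed by $jK$, up to sign. Here we use that the Jacobian of $(f_k)_{k\in K}$ has opposite signs at $x_K^+$ and $x_K^-$. The limiting matrix is thus triangular, with diagonal entries $\pm v_J$ and $\pm1$. $\square$

### 6.3. The difference equation

In this subsection $K$ ranges over subsets of $N\setminus j$, and $1_j$ is the $j$-th unit vector of $\mathbb C^m$.

**Lemma 6.** *We have*
$$\mathsf W_j=\pm\left(\frac{\lambda_\infty}{\lambda_j}\right)^{\beta}\mathsf D_j\prod_{|K|=n}v_{jK},\tag{18}$$
*and*
$$\mathsf D_j(\lambda-1_j)=\pm\,\mathsf W_j(\lambda)\,\frac{2\lambda_\infty+n-2}{(\lambda_j-1)\Delta_j}\prod_{1\le|K|<n}\frac{(\lambda_\infty+n-|K|-1)\Delta_{0K}}{(\lambda_j-1)\Delta_{jK}}\prod_{|K|=n}\frac{\Delta_{0K}}{\Delta_{jK}\,v_{jK}} .\tag{19}$$

*Proof.* We may assume that $\lambda$ is nonresonant. Modulo $\sum_l\lambda_le_l$ we have
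$$e_k-e_j=e_k+\lambda_j^{-1}\sum_{l\ne j}\lambda_le_l\qquad(k\ne j).$$
This substitution has determinant $\lambda_\infty/\lambda_j$. Replacing the $e_K$ by the $\eta_{jK}$ therefore multiplies $\mathsf D_j$ by $(\lambda_\infty/\lambda_j)^\beta$.

Apply (10) to the sequence $0jK$ with $i=0$. It shows that $\eta_{jK}$ is $[0jK]M^{0jK}_{00}F_{jK}$ plus a combination of the $F_J$ with $|J|=n$. By (5) and (6), this coefficient is $\pm1/v_{jK}$. This proves (18).

Up to sign, $\mathsf D_j(\lambda-1_j)$ is the period determinant at $\lambda$ of the list $\mathcal L_j/f_j$. This list and $\mathcal F_j$ share the forms $F_{jK}$ with $1\le|K|\le n$. Write $\equiv$ for congruence in $H$ modulo their span.

The other members of $\mathcal L_j/f_j$ are $F_{jK}/f_j$ for $|K|<n$ and $e_K/f_j$ for $|K|=n$. After a unimodular change, the other members of $\mathcal F_j$ are
$$F'_\emptyset=F_j,\qquad F'_{k}=F_k-F_j,\qquad F'_K=F_K\quad(2\le|K|\le n).$$

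For $|K|=n$, apply (10) to $0jK$ with $i=1$. This gives
$$e_K/f_j\equiv\pm\frac{\Delta_{0K}}{\Delta_{jK}\,v_{jK}}\,F'_K .\tag{20}$$

For $|K|<n$, let $M=M^K$. For $a\notin K$ put
$$\ell_a=z_a-\sum_{i\in K}M_{ai}z_i,\qquad \mathcal D_a=\sum_{b\notin K}M_{ab}\partial_b .$$
Take $g=z^\lambda/(z_0^{\,n-|K|-1}z^{jK})$, which has degree $-n$. By (14),
$$\mathcal E[\ell_0\mathcal D_jg]=\mathcal E[\mathcal D_0\mathcal D_jg]=\mathcal E[\ell_j\mathcal D_0g].$$
Written out, this is the relation
$$\sum_{b\notin K}\nu_b\,\bigl(M_{jb}\,\ell_0(f)-M_{0b}\,\ell_j(f)\bigr)\frac{F_{jK}}{f_b}=0\quad\text{in }H,\tag{21}$$
where $\nu_0=-(\lambda_\infty+n-|K|-1)$, $\nu_j=\lambda_j-1$, and $\nu_k=\lambda_k$ otherwise. It extends from $\mathcal P^\circ$ to $\mathcal P$ by continuity.

For $K=\emptyset$ we have $M=G$, and (21) gives
$$(\lambda_j-1)\Delta_j\,\frac{F_j}{f_j}\equiv(2\lambda_\infty+n-2)F'_\emptyset+\sum_{k\ne j}\lambda_kF'_k .\tag{22}$$
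For $1\le|K|<n$ it gives
$$(\lambda_j-1)M_{jj}\Bigl(\frac{F_{jK}}{f_j}+\sum_{i\in K}\ast\,\frac{F_{jK\setminus i}}{f_j}\Bigr)\equiv\nu_0M_{00}F'_K+\sum_{k\in N\setminus jK}\lambda_kM_{0k}F'_{kK},\tag{23}$$
where the stars are scalars. When $K=\{i\}$, the term $b=0$ of (21) also produces a multiple of $F_j$. The identity $M_{00}M_{ji}-M_{j0}M_{0i}=M_{00}$, immediate from the definition of $M^{\{i\}}$, shows that it combines with $F_i$ to give $F'_i$.

The expressions in parentheses in (23) are a unitriangular change of the forms $F_{jK}/f_j$. The right sides of (20), (22) and (23) are triangular with respect to inclusion of $K$. Multiplying the diagonal coefficients, and using $M_{00}/M_{jj}=\Delta_{0K}/\Delta_{jK}$, gives (19). $\square$

### 6.4. Conclusion

Combining (18) and (19), we obtain
$$\mathsf P(\lambda)=\pm\frac{\lambda_j^{\alpha+\beta}\ \mathsf P(\lambda-1_j)}{\lambda_\infty^\beta\,(2\lambda_\infty+n-2)\prod_{q=1}^{n-1}(\lambda_\infty+n-q-1)^{\binom{m-1}q}}\cdot\frac{\prod_{|K|\le n}\Delta_{jK}}{\prod_{1\le|K|\le n}\Delta_{0K}},$$
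where $K\subset N\setminus j$. The product $\mathsf G\mathsf R$ satisfies the same equation. So the function $\Pi=(\mathsf P/\mathsf G\mathsf R)^2$, which is holomorphic where all $\operatorname{Re}\lambda_k>0$, has period $1$ in every variable.

Fix all variables except $\lambda_j$ at positive values. In the strip $1\le\operatorname{Re}\lambda_j\le2$ the chamber integrals are bounded. As a function of $\lambda_j$, $\mathsf G$ has $\alpha+\beta$ gamma factors in its numerator and the same number in its denominator. By Stirling's formula, $\Pi$ grows at most polynomially in the strip.

An entire periodic function of polynomial growth is constant. Hence $\Pi$ is constant in each variable, and so is constant. Since $\mathsf G(0)\mathsf R(0)=1$, Lemma 5 gives
$$\mathsf P=\pm\,\mathsf G\,\mathsf R\prod_{1\le|J|\le n}v_J .\tag{24}$$
Together with (18), this is (3). $\square$

## 7. Proof of Theorem A(i)

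Choose a point of $\mathcal P^\circ$ that satisfies $(\mathcal H2)$. Such points exist: take real centres in general position and equal large radii, and then perturb.

The continuation of (24) is finite and nonzero at every nonresonant $\lambda$. By Lemma 1, $\mathcal L_j$ is therefore a basis of $H$ at this point. We show that each $F_J$ with $1\le|J|\le n$ lies in the span $\Psi$ of the $\psi_I$, $I\in\mathcal I$.

For $J\subset N$ and $t\ge0$ with $t+|J|\le n$ and $t+|J|\equiv n \bmod 2$, put
$$u(J,t)=\mathcal E\bigl[z^\lambda/(z_0^{\,t}z^J)\bigr].$$
Then $u(J,0)=\psi_J$, $u(J,1)=\psi_{0J}$ and $u(J,n-|J|)=F_J$. For $J\ne\emptyset$ and $t\ge2$, equation (14) with $I=0J$ and $a=0$ reads
$$\begin{aligned}(\lambda_\infty+t-1)\,u(J,t)={}&M_{00}\,u(J,t-2)+\sum_{i\in J}M_{0i}\,u(J\setminus i,t-1)\\&+\sum_{k\in N\setminus J}\lambda_kM_{0k}\,u(kJ,t-1).\end{aligned}\tag{25}$$

For $t\le n-2$, the definition of $\mathcal E$ gives $u(\emptyset,t)=\sum_{i\in N}\lambda_i\,u(i,t+1)$. In particular $u(\emptyset,0)\in\Psi$ when $n$ is even. For $1\le t\le n-2$, apply (25) to each $u(i,t+1)$ and use $M^{0i}_{0i}=-1$. This shows that $(2\lambda_\infty+t)\,u(\emptyset,t)$ is a combination of the $u(i,t-1)$ and the $u(ik,t)$.

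Now use induction on $t$, treating nonempty $J$ first at each step. It shows that every $u(J,t)$, except possibly $u(\emptyset,n)$, lies in $\Psi$. So the $\mu$ classes in Theorem A(i) span $H$ at the chosen point.

Let $w$ be their exterior product. By (1) and (2), $\nabla w=\tau w$ for a holomorphic 1-form $\tau$ on $\tilde{\mathcal P}$. So the zero set of $w$ is open and closed. It does not depend on the signs of the $\delta_I$, and hence is the preimage of an open and closed subset of $\mathcal P$. Since $\mathcal P$ is connected and $w\ne0$ at one point, $w$ vanishes nowhere. $\square$

## 8. Proof of Theorem C

After a linear change of variables, $B(0K)$ is a constant multiple of the generic symmetric determinant of order $|K|-1$. So it is irreducible. Different $K$ involve different sets of variables, and hence $h$ is reduced.

By (4), $h\theta_J$ is polynomial. Since $h\,d\theta_J=d(h\theta_J)-dh\wedge\theta_J$, it suffices to show that $dh\wedge\theta_J$ has no pole along any of the divisors $B(0K)=0$.

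Consider a point where $B(0K)=0$ and the other factors of $h$ do not vanish. The chains in (4) that pass through $K$ contribute $\theta_K$ times a regular function, and the other chains are regular. It is therefore enough to prove that, at every such point, the regular covector $B(0K)\theta_K$ is proportional to $dB(0K)$.

At such a point the submatrix of $B$ indexed by $0K$ has corank one. Its adjugate is $c\,yy^T$, where $y=(y_a)_{a\in0K}$ spans the kernel. For $k\in K$ we have $cy_k^2=B(0\,K\setminus k)\ne0$. Moreover,
$$dB(0K)=2c\sum_{\{j,k\}\subset K}y_jy_k\,d\rho_{jk}^2 .\tag{26}$$

Put $\kappa=y_0+\sum_{k\in K}r_k^2y_k$. The combination of the columns of $B$ with coefficients $y_a$ has entry $\kappa$ in row $\star$, and entry zero in the rows indexed by $0K$. By linearity of the determinant in its second column,
$$\kappa\,B(0K')=\sum_{k\in K\setminus K'}y_k\,B\binom{0\ \star\ K'}{0\ k\ K'}\qquad(K'\subsetneq K).$$
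Let $p=|K|$. Apply this identity $p-2$ times, starting from $K_2=\{j,k\}$. We obtain
$$\kappa^{p-2}y_jy_k=y^K\sum\prod_{s=3}^p\frac{B\binom{0\ \star\ K_{s-1}}{0\ k_s\ K_{s-1}}}{B(0K_{s-1})},$$
where the sum is over the chains from $\{j,k\}$ to $K$. Multiply by $d\rho_{jk}^2$, sum over all pairs, and compare with (4) and (26). At our point this gives
$$B(0K)\,\theta_K=\frac{(-\kappa)^{p-2}}{2c\,y^K}\ dB(0K),$$
as required. $\square$
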